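\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tO}{\tilde O}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}

\title{A limit law for greedy 2-matchings on random cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal, Bennett, Bohman and Frieze showed that on a random cubic graph the algorithm \textsc{2greedy} outputs a 2-matching with $n^{1/5}$ components, up to logarithmic factors. We prove that the number of components, divided by $n^{1/5}$, converges in distribution and with all moments to an explicit, non-constant functional of Brownian motion. The same law governs greedy $b$-matchings on random regular graphs of every degree, and on a wide class of degree sequences. It also gives the limiting distribution of the number of vertices left unmatched by the second phase of the Karp--Sipser algorithm.
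\end{abstract}

\section{Introduction}

In this paper we find the limiting behavior of \textsc{2greedy}, a relative of the Karp--Sipser matching algorithm \cite{KS}. A \emph{$b$-matching} is a spanning subgraph $U$ whose degrees are at most $b$. We write $\kappa(U)$ for its number of components and $\La(U)=\sum_v(b-d_U(v))$ for its \emph{deficiency}. Frieze \cite{F} introduced \textsc{2greedy} as the first stage of a search for Hamilton cycles in $G^{\delta\ge3}_{n,m}$, the uniform graph with $n$ vertices, $m$ edges and minimum degree at least three. Variants were studied by Anastos and Frieze \cite{AF} and by Anastos \cite{An}, who obtained deficiency $O(n^{0.401})$ on $G^{\delta\ge b+1}_{n,cn}$ for $b\ge2$. On a random cubic graph, Bal, Bennett, Bohman and Frieze \cite{BBBF} proved that w.h.p.
\[
\Omega(n^{1/5}\log^{-4}n)\le\kappa(U)\le O(n^{1/5}\log^{9/5}n).
\]
We know of no later improvement of these bounds.

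The exponent $1/5$ first arose for ordinary matchings, in work of Frieze, Radcliffe and Suen \cite{FRS} on cubic graphs. For $G_{n,\lfloor cn/2\rfloor}$ with $c>e$, let $A_n$ count the vertices that are present when the Karp--Sipser algorithm first runs out of leaves and that end up unmatched. Aronson, Frieze and Pittel \cite{AFP} determined $\E A_n$ to be $n^{1/5}$ up to logarithmic factors, and conjectured that $n^{-1/5}\E A_n$ converges. Goldschmidt and Krea\v{c}i\'c \cite{GK} suggested that $n^{-1/5}A_n$ has a limit in distribution. As evidence they proved a reflected diffusion limit for a simplified model of the end of the process.

Let $W$ be a standard Brownian motion, and define
\begin{equation}\label{eq:Xi}
\Xi=\int_0^\infty\sup_{v\ge u}\big[W(u^{-1/2})-W(v^{-1/2})-(v-u)\big]\,du .
\end{equation}

\begin{theorem}\label{thm:main}
Let $U$ be the output of \textsc{2greedy} on a uniformly random simple cubic graph with $n$ vertices. Then
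\[
n^{-1/5}\kappa(U)\longrightarrow(3/64)^{1/5}\,\Xi
\]
in distribution, and all moments converge.
\end{theorem}

\begin{theorem}\label{thm:Xi}
Almost surely $0<\Xi<\infty$. We have $\P(\Xi<x)>0$ for every $x>0$, and
$\log\P(\Xi>x)\sim-\frac83(6x/5)^{5/4}$ as $x\to\infty$.
\end{theorem}

Thus $\E\kappa(U)$ is asymptotic to a constant times $n^{1/5}$, and w.h.p.\ $n^{1/5}/f(n)\le\kappa(U)\le f(n)n^{1/5}$ whenever $f(n)\to\infty$. Neither bound holds w.h.p.\ for a constant $f$.

The law of $\Xi$ is not special to cubic graphs. Fix $b\ge1$ and consider degree sequences $(d_v)_{v\in[n]}$ with even sum that satisfy the following condition.
\begin{itemize}
\item[(D)] All $d_v\ge b+1$, and $\sum_v2^{d_v}=O(n)$. The proportion of vertices of degree $k$ tends to $\pi_k$, with $\pi_2<1$. For $F(x)=\sum_k\pi_kx^k$, the derivative $F^{(b+1)}$ is log-concave on $(0,1)$.
\end{itemize}
Put
\[
\phi(x)=\frac{(1-x)^{b-1}F^{(b+1)}(x)}{(b-1)!},\qquad \ell=\log\phi,\qquad
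\omega(x)=\frac{F^{(b+2)}(x)}{F^{(b+1)}(x)}+\frac{b-1}{1-x},
\]
and let $\bar\phi(L,R)$ be the average of $\phi$ between $L$ and $R$. Let $\gamma$ solve
\begin{equation}\label{eq:ode}
\gamma'(R)=-\phi(R)/\bar\phi(\gamma(R),R),\qquad\gamma(1)=0,
\end{equation}
and let $x_*\in(0,1)$ be the point where $\gamma(x_*)=x_*$. The algorithm \textsc{$b$-greedy} differs from \textsc{2greedy} in choosing a uniformly random edge when no move is forced. For $b=1$ it is the Karp--Sipser algorithm.

\begin{theorem}\label{thm:general}
Assume (D), and let $U$ be the output of \textsc{$b$-greedy} on a uniformly random simple graph with degrees $(d_v)$. Then
\[
n^{-1/5}\La(U)\longrightarrow C_{b,F}\,\Xi,\qquad\text{where}\quad
C_{b,F}^5=\frac{27\,\phi(x_*)\,\omega(x_*)^4}{4\,\big(\ell'(x_*)^2-2\ell''(x_*)\big)^3},
\]
in distribution and with all moments. If $b=2$, then $n^{-1/5}\kappa(U)\to\frac12C_{2,F}\,\Xi$ in the same sense.
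\end{theorem}

This covers $d$-regular graphs for all $d\ge\max(3,b+1)$. For $b=2$ it also covers every mixture of degrees 3 and 4, an example raised in \cite{BBBF}.

\begin{corollary}\label{cor}
(i) If $m/n\to c>(b+1)/2$, then Theorem~\ref{thm:general} holds for $G^{\delta\ge b+1}_{n,m}$, with $\pi$ the Poisson law conditioned to be at least $b+1$ that has mean $2c$.

(ii) For $c>e$ there is $C(c)>0$ such that $n^{-1/5}A_n\to C(c)\,\Xi$ in distribution.
\end{corollary}

Part (ii) confirms the suggestion of \cite{GK}. Part (i) with $b=1$ gives convergence of the mean on the random graphs that arise at the start of the second phase. We do not prove that $n^{-1/5}\E A_n$ itself converges, since that also needs a tail estimate for the first phase.

Several ideas come from earlier work. The variables $A,B,\z$ and the trajectory for cubic graphs are from \cite{BBBF}. The appearance of a reflected diffusion was foreseen in \cite{GK}. Bohman and Frieze \cite{BF} used a different log-concavity condition to control the Karp--Sipser algorithm. The labels in Section~\ref{sec:labels} are a two-sided version of a device of Kim \cite{Kim} and of Janson and Luczak \cite{JL}.

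Section~\ref{sec:alg} describes the algorithms, Section~\ref{sec:var} the variables, and Section~\ref{sec:exp} their trajectories. Dynamic concentration is proved in Section~\ref{sec:T} and the scaling limit in Section~\ref{sec:limit}. Section~\ref{sec:simple} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:general} and of the corollary. Theorem~\ref{thm:Xi} is proved in Section~\ref{sec:Xi}.

\section{The Algorithm}\label{sec:alg}

The algorithm grows $U$ while removing edges from the input graph. Let $\Gamma$ be what remains. A vertex $v$ has \emph{demand} $r=b-d_U(v)$. If its degree in $\Gamma$ is $k$, we call it \emph{active of type $(k,r)$} when $k>r\ge1$, and \emph{dangerous} when $1\le k\le r$. The following step is repeated while $\Gamma$ has edges.
\begin{enumerate}
\item If there is a dangerous vertex, choose an edge at one (a \emph{forced} step). Otherwise choose an edge by one of the rules below (a \emph{free} step).
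\item Move the edge from $\Gamma$ to $U$. If an endpoint now has demand $0$, delete its other edges.
\end{enumerate}
\textbf{Rule E} (\textsc{$b$-greedy}). Choose a uniformly random edge of $\Gamma$.

\noindent\textbf{Rule Y} (\textsc{2greedy}; cubic graphs, $b=2$). Choose a random edge at a random vertex of type $(3,2)$. If there is no such vertex, use Rule E.

\medskip
In the notation of \cite{BBBF}, the types $(3,2)$ and $(2,1)$ are $Y$ and $Z$, and the dangerous vertices form $Y_1\cup Y_2\cup Z_1$. The dangerous vertex may be chosen with the priorities of \cite{BBBF}, or by any other rule that depends only on the past. When just cycles of type $(2,1)$ vertices remain, \cite{BBBF} adds an unspecified maximum matching of them. Our steps also produce one, and Section~\ref{sec:components} shows that the choice is immaterial.

Until Section~\ref{sec:simple} we work in the configuration model. Vertex $v$ has $d_v$ points, and a uniform pairing of the points is exposed as needed. An unexposed point is active or dangerous if its vertex is, and \emph{doomed} if its vertex has demand $0$. A step first \emph{selects} a point, which removes the point and lowers the demand of its vertex. It then exposes the partner and selects that too. (If the partner is doomed, which requires a loop, it is just removed.) Finally, while there is a doomed point, the step exposes its partner and \emph{deletes} both. On a simple graph this is the algorithm above.

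We write $\tO$ to hide powers of $\log n$. An event holds \emph{q.s.} if it fails with probability $O(n^{-p})$ for every $p$. The maximum degree is $O(\log n)$, so each step exposes $\tO(1)$ pairs. Let $\F_i$ be the history of the first $i$ steps, and put $\E_i=\E[\,\cdot\mid\F_i]$ and $\D X=X(i+1)-X(i)$.

\section{The Variables}\label{sec:var}

After $i$ steps put $s=bn/2-i$. Let $\z$ be the number of dangerous points and $n_{k,r}$ the number of active vertices of type $(k,r)$. Define
\begin{gather*}
a=\sum kn_{k,r},\qquad m=a+\z,\qquad B=\z+\sum rn_{k,r},\qquad N_3=n_{3,1}+n_{3,2},\\
P=\sum_kk(k-1)n_{k,1},\qquad Q=\sum_rr(r+1)n_{r+1,r},\qquad X_j=\sum_{k\ge j}k^3n_{k,r}.
\end{gather*}
Here $m$ is the number of unexposed points. Let $\La(i)$ be the number of dangerous points deleted so far, and $\La_\infty$ its final value. On a simple graph $\La_\infty=\La(U)$. Selecting a point or deleting a dangerous point lowers $B$ by one, and nothing else changes $B$. Hence
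\begin{equation}\label{eq:B}
B=2s-\La+O(\text{number of loops}).
\end{equation}

\subsection{One-step changes}

\begin{lemma}\label{lem:step}
In every step $\E_i\D\La=P\z/m^2+\tO(1/m)$. In a forced step
\begin{align}
\E_i\D\z&=-\frac{a^2-PQ}{m^2}-\frac\z m\Big(2+\frac{a+P}m\Big)+\tO\Big(\frac1m\Big),\label{eq:drift}\\
\E_i(\D\z)^2&=\frac{6N_3}m+O\Big(\frac{X_4}m+\frac{N_3^2}{m^2}\Big)+\tO\Big(\frac{\z+1}m\Big).\label{eq:var}
\end{align}
\end{lemma}

\begin{proof}
All the variables change by $\tO(1)$ during a step, so we may use their initial values at the cost of an error $\tO(1/m)$. In a forced step the first point lowers $\z$ by one. Its partner is dangerous with probability $\z/m$, and it creates $P/m$ doomed points on average. The partner of each doomed point is dangerous with probability $\z/m$, and its deletion creates $Q/m$ dangerous points on average. This gives the formula for $\La$, and
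\[
\E_i\D\z=-1-\frac\z m+\frac Pm\cdot\frac{Q-\z}m+\tO(1/m).
\]
Since $m^2-a^2=\z(m+a)$, this is \eqref{eq:drift}. In a free step $\z=0$, so only points that become dangerous during the step can contribute to $\La$.

For \eqref{eq:var}, the probability that some partner is inactive, or that two partners share a vertex, is $\tO((\z+1)/m)$. Suppose neither happens. If the selected partner is at a vertex of degree $k$, then $|\D\z|\le bk$. So the outcomes with a partner at a vertex of degree at least 4 contribute $O(X_4/m)$. Those with two or more partners at vertices of degree 3 contribute $O(N_3^2/m^2)$. If all partners are at vertices of type $(2,1)$, then $\D\z=0$.

In the remaining case exactly one partner is at a vertex of degree 3. If it is the selected partner, then $\D\z=1$ for type $(3,1)$ and $\D\z=-1$ for type $(3,2)$. If it is a deleted partner, these signs are reversed. Each of the two possibilities has probability $3N_3/m$, up to the stated errors.
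\end{proof}

\begin{lemma}\label{lem:end}
For all $j\ge i$ we have $\z(j)\le\z(i)+X_3(i)+2$.
\end{lemma}

\begin{proof}
The quantity $\Sigma=\sum(k-2)n_{k,r}$ is at most $X_3$ and never increases. Let $\Psi$ be $\Sigma$ plus the number of dangerous or doomed points. Removing an inactive point lowers $\Psi$ by one, and removing an active point raises it by at most one. So forced steps do not increase $\Psi$. A free step starts with $\Psi=\Sigma$ and ends with $\Psi\le\Sigma+2$.
\end{proof}

\subsection{A martingale inequality}

\begin{lemma}[Freedman \cite{Fr}]\label{lem:Fr}
If a martingale $X$ has $|\D X|\le C$ and its conditional variances sum to at most $v$, then $\P(\max_i|X(i)-X(0)|\ge t)\le2\exp(-t^2/(2v+2Ct))$.
\end{lemma}

In particular, consider nonnegative increments of size $\tO(1)$ whose conditional means sum to at most $v$, where $v\ge1$. Their total is q.s.\ within $\tO(\sqrt v)$ of the sum of those means. For example, an exposure gives a loop with probability $\tO(1/m)$, so q.s.\ there are $\tO(1)$ loops.

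\section{The expected behavior of the variables}\label{sec:exp}

\subsection{The trajectory under Rule Y}

Put $Y=n_{3,2}$, $Z=n_{2,1}$ and $A=Y+\z$. Then $B=2Y+Z+\z$ and $m=2B-A$. Suppose $A>0$. With probability $1-O((\z+1)/m)$, the partners exposed in a step are active and the step meets no vertex twice. In that case $\D B=-2$, while $\D A=-2$ if the selected partner is of type $(3,2)$ and $\D A=0$ otherwise. This is true of both forced and free steps. Therefore
\begin{equation}\label{eq:AB}
\E_i\D A=-\frac{6A}m+O\Big(\frac{\z+1}m\Big),\qquad
\E_i\D(A+B)=-\frac{4(A+B)}m+O\Big(\frac{\z+1}m\Big),
\end{equation}
and $\E_i(\D A)^2=O(A/m)$. So we expect
\[
J=3\log(A+B)-2\log A
\]
to stay near $J(0)=\log(27n)$. This is the cubic equation found in \cite{BBBF}.

\subsection{The trajectory under Rule E}\label{sec:labels}

Give the points independent uniform labels in $(0,1)$, and keep two pointers, initially $L=0$ and $R=1$. Write $\e=R-L$. Whenever a uniformly random unexposed point is needed, first decide with the correct probability whether it is active. If it is not, pick it uniformly among the inactive candidates. If it is active and is to be selected, take the active point with the largest label and move $R$ to that label. If it is active and is to be deleted, take the active point with the smallest label and move $L$ to that label.

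The history records the pointers but no other labels. By induction, given the history, the active points have independent uniform labels in $(L,R)$. So the procedure generates the correct process.

As long as a vertex is active, its selected points are those with labels in $[R,1]$ and its deleted points are those with labels in $[0,L]$. It becomes inactive once it has $b$ labels in $[R,1]$ or at most $b$ labels in $(L,1]$, and both conditions persist. Hence \emph{$n_{k,r}$ is the number of vertices with exactly $b-r$ labels in $[R,1]$ and exactly $k$ labels in $(L,R)$}. For fixed $L$ and $R$ this number has mean
\begin{equation}\label{eq:mean}
\bar n_{k,r}(L,R)=n\,\frac{\e^k(1-R)^{b-r}}{k!\,(b-r)!}\,F_n^{(k+b-r)}(L),\qquad F_n(x)=\frac1n\sum_vx^{d_v}.
\end{equation}

\begin{lemma}\label{lem:labels}
Q.s., at all times and for all types,
\begin{equation}\label{eq:counts}
|n_{k,r}-\bar n_{k,r}(L,R)|\le\bar n_{k,r}(L,R)/\log n+\log^5n .
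\end{equation}
\end{lemma}

\begin{proof}
For fixed $L,R$ the count is a sum of independent indicators. By the Chernoff bound, \eqref{eq:counts} q.s.\ holds with half the error for all $L,R$ that are multiples of $1/n$. Q.s.\ no interval of length $1/n$ contains more than $\log^2n$ labels. So rounding $L$ and $R$ changes each count by $O(\log^2n)$, and it changes each mean by $O(1)$.
\end{proof}

Define $\phi_n$ and $\bar\phi_n$ from $F_n$ as $\phi$ and $\bar\phi$ were defined from $F$. By (D), $\phi_n\to\phi$ in $C^2[0,1]$. For fixed $L,R$ the means of our variables are
\begin{equation}\label{eq:means}
\bar P=n\e^2\phi_n(R),\quad\bar Q=n\e^2\phi_n(L),\quad\bar a=n\e^2\bar\phi_n(L,R),\quad\bar X_j=O(n\e^j)\ \ (j=2,3,4).
\end{equation}
The first two follow from \eqref{eq:mean} by Taylor's formula and the binomial theorem. For the third, a point is active exactly when its own label and the $b$th largest of the other labels at its vertex both lie in $(L,R)$. The densities of the latter, summed over all points, add up to $n\phi_n$. For the fourth, a vertex of degree $d$ has at least $j$ labels in $(L,R)$ with probability at most $(d\e)^j$.

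Since $\phi>0$ on $(0,1)$, the function $g(L,R)=\phi(R)/\bar\phi(L,R)$ is smooth on $[0,1]^2$ away from the corners $(0,0)$ and $(1,1)$. A selection causes about $P/a\approx g(L,R)$ deletions, which explains \eqref{eq:ode}. The solution $\gamma$ increases strictly as $R$ decreases. So the curve $(\gamma(R),R)$ avoids those corners and meets the diagonal at a unique $x_*\in(0,1)$. We extend $\gamma$ to a smooth nonincreasing function on $[0,1]$ that still satisfies \eqref{eq:ode} near $x_*$.

\subsection{Downward drift of $\z$}

By \eqref{eq:drift} and \eqref{eq:means}, the drift of $\z$ under Rule E is governed by
\[
\beta(L,R)=\frac{\bar\phi^2-\phi(L)\phi(R)}{\e^2\bar\phi^2}=-\frac{\bar\phi\,q_3+q_1q_2}{\bar\phi^2},
\]
where
\[
q_1=\frac{\phi(R)-\bar\phi}\e,\qquad q_2=\frac{\phi(L)-\bar\phi}\e,\qquad q_3=\frac{\phi(L)+\phi(R)-2\bar\phi}{\e^2}.
\]
By Taylor's theorem the $q_j$ are bounded by a multiple of $\|\phi\|_{C^2}$. They extend continuously to the diagonal, with values $\phi'/2$, $-\phi'/2$ and $\phi''/6$. Thus $\beta(x,x)=(\ell'(x)^2-2\ell''(x))/12$.

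\begin{lemma}\label{lem:beta}
We have $\beta(L,R)>0$ for $0\le L\le R\le1$, except possibly at the two corners.
\end{lemma}

\begin{proof}
By (D), $\phi$ is log-concave. If $b\ge2$, then $\ell''<0$. If $b=1$, then $\ell'=F'''/F''>0$, since $\pi_2<1$. This settles the diagonal and shows that $\phi$ is constant on no interval. For $L<R$, log-concavity and the AM--GM inequality give
\[
\bar\phi\ge\int_0^1\phi(L)^t\phi(R)^{1-t}\,dt\ge\sqrt{\phi(L)\phi(R)},
\]
and equality throughout would make $\phi$ constant on $[L,R]$.
\end{proof}

\subsection{Where does $\Xi$ come from?}

This subsection is only a guide to the proof. Write $s=un^{3/5}$. We will see that late in the process a forced step changes $\z$ with mean about $-\mu s/n-\z/s$ and variance about $\nu\sqrt{s/n}$. The constants are
\begin{equation}\label{eq:munu}
(\mu,\nu)=\Big(\frac16,\frac2{\sqrt6}\Big)\ \text{ for Rule Y},\qquad
(\mu,\nu)=\Big(\frac{4\beta(x_*,x_*)}{\phi(x_*)},\frac{2\omega(x_*)}{\sqrt{\phi(x_*)}}\Big)\ \text{ for Rule E}.
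\end{equation}
The term $-\z/s$, which the heuristic in \cite{BBBF} omits, disappears on passing to $V=n^{2/5}\z/s$. As $u$ decreases, $V$ has drift $-\mu$ and variance rate $\nu u^{-3/2}$, and free steps reflect it at $0$. Each step adds about $\z/(4s)$ to $\La$. So $\La_\infty\approx\frac14n^{1/5}\int V\,du$, and this integral is a multiple of $\Xi$.

\section{The stopping time $T$ and dynamic concentration}\label{sec:T}

Put $u=s/n^{3/5}$ and
\[
h=h(s)=n^{1/5}\min(u^{-1/4},u^{1/2}),\qquad\sigma=s^{3/2}n^{-1/2}=n^{2/5}u^{3/2}.
\]
Let $i_*$ be the first step with $s\le n^{9/20}$. Let $T$ be the minimum of $i_*$ and the first step at which one of the following conditions fails:
\begin{align}
&\z\le n^{1/40}h,\label{T1}\\
&|B-2s|\le n^{1/4},\label{T2}\\
&A>0\ \text{ and }\ |J-J(0)|\le n^{-1/50}&&\text{(Rule Y only)},\label{T3}\\
&\text{\eqref{eq:counts} holds and }|L-\gamma(R)|\le\eta_n&&\text{(Rule E only)}.\label{T4}
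\end{align}
The sequence $\eta_n\to0$ is chosen in Section~\ref{sec:notL}. For $i\le i_*$ we have $\Omega(n^{1/10})\le h\le n^{1/5}$, $\sigma=\Omega(n^{7/40})$ and $h=O(n^{-1/20}\sigma)$. Hence before $T$
\begin{equation}\label{eq:small}
\z\le n^{9/40},\qquad\z+1=O(n^{-1/40}\sigma),\qquad B-\z\sim2s .
\end{equation}
We call a step \emph{late} if $s\le n^{7/10}$. All estimates below are uniform in $i$.

\begin{theorem}\label{thm:T}
Q.s.\ $T=i_*$.
\end{theorem}

\subsection{Estimates before $T$}

\begin{lemma}\label{lem:profile}
For $i<T$ we have $a\sim m=\Theta(s)$, $P=O(s)$, $X_3=O(\sigma)$, $X_4=O(s^2/n)+\tO(1)$, and
\[
(a^2-PQ)/m^2=\mu_is/n+\tO(1/s)\quad\text{with }\mu_i=\Theta(1).
\]
In late steps, moreover, $m\sim P\sim4s$, $\mu_i\to\mu$ and $6N_3/m\sim\nu\sqrt{s/n}$.
\end{lemma}

\begin{proof}
Consider Rule Y. We have $(A+B)^3\sim27nA^2$ and $A\le B\sim2s$. So $A=\Theta(\sigma)$, $Y\sim A$ and $m=2B-A=\Theta(s)$. Also $a=3Y+2Z$, $P=2Z$ and $Q=6Y+2Z$, so $a^2-PQ=9Y^2$. In late steps $A=o(s)$. Therefore $m\sim P\sim4s$ and $Y\sim(8s^3/27n)^{1/2}$, which gives $3Y/m\sim\sqrt{s/6n}$. All the claims follow.

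Consider Rule E. By \eqref{T4}, $(L,R)$ stays in a fixed compact set that avoids the two corners. On this set $\bar\phi$ and $\beta$ are $\Theta(1)$. By \eqref{eq:counts} and \eqref{eq:means},
\begin{equation}\label{eq:sums}
\parbox{0.82\textwidth}{a sum of the $n_{k,r}$ with weights $O(k^3)$, supported on $k\ge j$ with $j\in\{2,3,4\}$, differs from its mean by $o(n\e^j)+\tO(1)$.}
\end{equation}
Since $a\ge B-\z\sim2s$, we get $n\e^2=\Omega(s)$, and then $a\sim n\e^2\bar\phi$. By Cauchy--Schwarz there are at least $a^2/X_2=\Omega(n\e^2)$ active vertices, and there are at most $B$. So $n\e^2=\Theta(s)$. The bounds on $a,m,P,X_3,X_4$ follow.

The sums $P-a$ and $Q-a$ give weight zero to type $(2,1)$. The sum $P+Q-2a$ also gives weight zero to types $(3,1)$ and $(3,2)$. So, up to errors $\tO(1)$, \eqref{eq:sums} gives
\[
P-a=n\e^3(q_1+o(1)),\quad Q-a=n\e^3(q_2+o(1)),\quad P+Q-2a=n\e^4(q_3+o(1)).
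\]
Hence
\[
a^2-PQ=-a(P+Q-2a)-(P-a)(Q-a)=a^2\e^2\big(\beta(L,R)+o(1)\big)+\tO(s).
\]

In late steps $X_3=o(s)$, so $a\sim P\sim2n_{2,1}\sim2B\sim4s$. The function $\gamma(R)-R$ vanishes at $x_*$ and has derivative at most $-1$. Thus $|R-x_*|\le\e+\eta_n$, and $L,R\to x_*$. It follows that $\e^2\sim4s/(n\phi(x_*))$, and so $\mu_i\to\mu$. Finally, \eqref{eq:mean} and \eqref{eq:counts} give $6N_3\sim n\e^3\phi(x_*)\omega(x_*)$.
\end{proof}

Combining Lemmas~\ref{lem:step} and~\ref{lem:profile}, for $i<T$ we have
\begin{align}
\E_i\D\z&=-\mu_is/n-\theta_i\z/s+\tO(1/s)&&\text{in forced steps},\label{eq:d1}\\
\E_i(\D\z)^2&=\nu_i\sqrt{s/n}+\tO((\z+1)/s)&&\text{in forced steps},\label{eq:d2}\\
\E_i\D\La&=\lambda_i\z/s+\tO(1/s)&&\text{in all steps}.\label{eq:d3}
\end{align}
Here $\mu_i,\theta_i=\Theta(1)$ and $\nu_i,\lambda_i=O(1)$. In late steps $(\mu_i,\theta_i,\nu_i,\lambda_i)\to(\mu,1,\nu,\frac14)$.

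\subsection{$T$ is not triggered by $\z$}

The following bound has no logarithmic loss, and it is the key to the exact order.

\begin{lemma}\label{lem:moment}
For every fixed $p\ge12$ and all $i\le i_*$, we have $\|\z(i)\mathbf1_{i\le T}\|_p\le C_p\,h(s)$.
\end{lemma}

\begin{proof}
Let $D=\tO(1)$, $D\ge1$, be an upper bound on $|\D\z|$. Put $x=\max(\z-D,0)$ and $y=x/h$. In this proof $C$ and $c$ denote positive constants that depend on $p$. We claim that for $i<T$
\begin{equation}\label{eq:lyap}
\E_i\,y(i+1)^p\le(1-c/s)\,y(i)^p+C/s .
\end{equation}
Since $y(0)=0$, induction then gives $\E[y(i)^p\mathbf1_{i\le T}]\le C/c$. The lemma follows because $D\le h$.

After a free step $y=0$, so \eqref{eq:lyap} is trivial there. In a forced step, Taylor's theorem gives
\[
\E_i\D(x^p)\le px^{p-1}\E_i\D\z+C(x+D)^{p-2}\E_i(\D\z)^2 .
\]
Insert \eqref{eq:d1} and \eqref{eq:d2}, and put $\tau=D/h=\tO(n^{-1/10})$. We obtain
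\[
\frac s{h^p}\,\E_i\D(x^p)\le-p\theta_iy^p-c\,\frac{s^2}{nh}\,y^{p-1}+C\,\frac\sigma{h^2}\,(y^{p-2}+\tau^{p-2})+o(1)(y+\tau)^{p-1}.
\]
If $u\le1$, then $\sigma/h^2=u^{1/2}\le1$. If $u\ge1$, then $s^2/(nh)=u^{9/4}$ and $\sigma/h^2=u^2=O(n^{4/5})$, so $u^2\tau^{p-2}=o(1)$. In this case $Cu^2y^{p-2}-cu^{9/4}y^{p-1}$ is positive only when $y=O(u^{-1/4})$, and it is then $O(1)$. So in both cases
\[
\frac s{h^p}\,\E_i\D(x^p)\le-p\theta_iy^p+C(1+y^{p-1}).
\]

It remains to account for the change in $h$. If $s-1\ge n^{3/5}$, then $h(s)/h(s-1)\le1$. Otherwise $(h(s)/h(s-1))^p\le1+(p/2+o(1))/s$, and the step is late, so $\theta_i=1+o(1)$. Either way a negative multiple of $y^p/s$ is left, and it absorbs the term $Cy^{p-1}/s$. This proves \eqref{eq:lyap}.
\end{proof}

By Markov's inequality, \eqref{T1} fails at some $i\le T$ with probability $O(n^{1-p/40})$, for every $p\ge12$.

\subsection{$T$ is not triggered by $B$}

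We have $\sum_sh(s)/s=O(n^{1/5})$. By \eqref{T1} and \eqref{eq:d3}, the conditional means of $\D\La$ before $T$ therefore sum to $O(n^{9/40})$. By Lemma~\ref{lem:Fr}, q.s.
\begin{equation}\label{eq:LT}
\La(T)=\sum_{i<T}\lambda_i\z/s+\tO(n^{9/80})=O(n^{9/40}).
\end{equation}
By \eqref{eq:B}, condition \eqref{T2} q.s.\ holds for all $i\le T$.

\subsection{$T$ is not triggered by $J$}

Consider Rule Y and $i<T$. By \eqref{eq:AB}, the main terms $3(-4/m)$ and $-2(-6/m)$ of $\E_i\D J$ cancel. Since $A=\Theta(\sigma)$, we get
\[
\E_i\D J=O\Big(\frac{\z+1}{mA}\Big)=O\Big(\frac{n^{-1/40}}s\Big),\qquad
\E_i(\D J)^2=O\Big(\frac1{mA}\Big)=O\Big(\frac{n^{-7/40}}s\Big),
\]
and $|\D J|=O(n^{-7/40})$. By Lemma~\ref{lem:Fr}, q.s.\ $|J-J(0)|=\tO(n^{-1/40})$ for all $i\le T$. So \eqref{T3} holds.

\subsection{$T$ is not triggered by the pointers}\label{sec:notL}

Consider Rule E and $i<T$. Condition \eqref{eq:counts} is covered by Lemma~\ref{lem:labels}. Each move of a pointer is $\e$ times the minimum of $a$ independent uniform variables, independently of which point is taken. It has mean $\e/(a+1)$ and $L^p$ norm $O(\e/a)$, and $\e/a=\Theta((ns)^{-1/2})$.

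Let $j=1$ in a forced step and $j=2$ in a free step. The expected number of moves of $R$ is $j+o(1)$. That of $L$ is $jP/a+o(1)=jg(L,R)+o(1)$. Put $e_L=L-\gamma(R)$. By Taylor's theorem and \eqref{eq:ode},
\[
|\E_i\D e_L|=\frac{j\e}a\,\big|g(L,R)-g(\gamma(R),R)+o(1)\big|\le\frac{C(|e_L|+\delta_n)}{\sqrt{ns}},
\]
where $\delta_n\to0$ does not depend on the choice of $\eta_n$.

Each $\D e_L$ has $L^p$ norm $\tO((ns)^{-1/2})$. By Burkholder's inequality, the maximum up to $T$ of the martingale part of $e_L$ has $L^p$ norm $\tO(n^{-1/2})$. So it is q.s.\ at most $n^{-1/3}$. As $\sum_s(ns)^{-1/2}=O(1)$, Gronwall's inequality now gives $|e_L|=O(\delta_n+n^{-1/3})$ for all $i\le T$. We take $\eta_n=(\delta_n+n^{-1/3})^{1/2}$. This completes the proof of Theorem~\ref{thm:T}.

\section{The scaling limit of the deficiency}\label{sec:limit}

If $T=i_*$, then Lemma~\ref{lem:end} shows that $\z=O(n^{7/40})$ from step $i_*-1$ on. Since $m$ decreases at every step, Lemma~\ref{lem:step} bounds the sum of the remaining conditional means of $\D\La$ by $\tO(n^{7/40})$. With Lemma~\ref{lem:Fr} and \eqref{eq:LT}, q.s.
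\begin{equation}\label{eq:total}
\La_\infty=\sum_{i<T}\lambda_i\z/s+O(n^{9/50}).
\end{equation}
Always $\La_\infty\le bn$. So Lemma~\ref{lem:moment} and Minkowski's inequality give
\begin{equation}\label{eq:Lp}
\|n^{-1/5}\La_\infty\|_p=O(1)\quad\text{for every }p.
\end{equation}

Fix $0<\delta<1<K$, and let $i_0$ and $i_1$ be the first steps with $u\le K$ and $u\le\delta$ respectively. Put $V=n^{2/5}\z/s$, so that
\begin{equation}\label{eq:DV}
\D V=\frac{n^{2/5}}{s-1}\Big(\D\z+\frac\z s\Big).
\end{equation}
Let $S(i)$ be the sum of $\D V$ over the forced steps in $[i_0,\min(i,T))$, and define
\[
I_n=n^{-3/5}\sum_{i_0\le i<i_1}\ \max_{i_0\le j\le i}\big(S(i)-S(j)\big).
\]

\begin{lemma}\label{lem:approx}
$\limsup_n\E|n^{-1/5}\La_\infty-I_n/4|\le C(\delta^{1/2}+K^{-1/4})$, where $C$ does not depend on $\delta$ or $K$.
\end{lemma}

\begin{proof}
All the quantities are polynomially bounded, so we may assume $T=i_*$. By Lemma~\ref{lem:moment}, the steps outside $[i_0,i_1)$ contribute $O(n^{1/5}(\delta^{1/2}+K^{-1/4}))$ in expectation to \eqref{eq:total}. Those inside contribute $(\frac14+o(1))n^{-2/5}\sum V(i)$.

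A free step in $[i_0,i_1)$ starts at $V=0$ and raises $V$ by between $0$ and $\tO(n^{-1/5})$. By considering the last free step before $i$, if there is one, we get
\[
0\le V(i)-\max_{i_0\le j\le i}\big(S(i)-S(j)\big)\le V(i_0)+\tO(n^{-1/5}).
\]
So $|n^{-3/5}\sum V(i)-I_n|\le KV(i_0)+o(1)$. By Lemma~\ref{lem:moment}, $V(i_0)$ has expectation $O(K^{-5/4})$.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $\mathcal E_n\in\F_{i_0}$ be events with $\liminf\P(\mathcal E_n)>0$. Conditional on $\mathcal E_n$, the variable $I_n$ converges in distribution to
\[
I(\delta,K)=\int_\delta^K\max_{u\le v\le K}\Big[\sqrt{2\nu}\,\big(W(u^{-1/2})-W(v^{-1/2})\big)-\mu(v-u)\Big]du .
\]
\end{lemma}

\begin{proof}
We first show that few steps in $[i_0,\min(i_1,T))$ are free. In a free step $\D\z\ge0$. With probability $1-o(1)$ all the partners lie at new vertices of type $(2,1)$, as does the first point under Rule E, and then $\D\z\ge1$. On the other hand, by \eqref{eq:d1} and Lemma~\ref{lem:moment}, the forced steps change $\z$ by $O(n^{1/5})$ in expectation. The final value of $\z$ also has expectation $O(n^{1/5})$. So the expected number of free steps is $O(n^{1/5})=o(n^{3/5})$.

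By \eqref{eq:d1}, \eqref{eq:d2} and \eqref{eq:DV}, in a forced step of this range
\[
\E_i\D V=-(\mu+o(1))n^{-3/5}+o(n^{-4/5})\,\z,\qquad
\operatorname{Var}(\D V\mid\F_i)=(\nu+o(1))u^{-3/2}n^{-3/5}.
\]
By Lemma~\ref{lem:moment}, the terms $o(n^{-4/5})\z$ sum to $o(1)$ in expectation. Thus, in probability and uniformly in $u\in[\delta,K]$, the compensator of $S$ tends to $-\mu(K-u)$ and the sum of conditional variances tends to $2\nu(u^{-1/2}-K^{-1/2})$. The increments of $S$ are $\tO(n^{-1/5})$. Conditioning on $\mathcal E_n$ preserves all these facts.

Martingales whose jumps tend uniformly to zero, and whose predictable variation converges in probability to a continuous deterministic function, converge to the corresponding time change of Brownian motion \cite[Theorem 7.1.4]{EK}. Hence $S$ converges in distribution, in the uniform norm, to $\sqrt{2\nu}\,(W(u^{-1/2})-W(K^{-1/2}))-\mu(K-u)$. The lemma follows from the continuous mapping theorem.
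\end{proof}

Let $\Xi_\theta(w)$ be the integral \eqref{eq:Xi} with $W$ replaced by a continuous function $w$ and $v-u$ replaced by $\theta(v-u)$. The substitution $u=\theta^{-4/5}u'$ and Brownian scaling show that $\Xi_\theta(W)$ has the law of $\theta^{-3/5}\Xi$. As $\delta\downarrow0$ and $K\uparrow\infty$, monotone convergence gives
\begin{equation}\label{eq:scale}
I(\delta,K)\uparrow\sqrt{2\nu}\;\Xi_{\mu/\sqrt{2\nu}}(W)\overset{d}=(2\nu)^{4/5}\mu^{-3/5}\,\Xi .
\end{equation}
By \eqref{eq:Lp}, Lemmas~\ref{lem:approx} and~\ref{lem:clt} and Fatou's lemma, $\E I(\delta,K)$ is bounded uniformly in $\delta$ and $K$. Therefore $\E\,\Xi<\infty$.

\section{Simple graphs and the number of components}\label{sec:simple}

\subsection{Conditioning on simplicity}

A limit law need not survive conditioning on an event of constant probability, so an argument is required. We use the following result of Janson \cite{J}. If a configuration has $m\to\infty$ points, degrees $k_v=o(m^{1/2})$ and $\sum k_v^2=O(m)$, then it is simple with probability $e^{-t-t^2}+o(1)$, where $t=\sum k_v(k_v-1)/(2m)$. In particular, the event $\mathcal S$ that our configuration is simple has probability bounded away from zero. Let $\mathcal D_i$ be the event that the first $i$ steps expose no loop or repeated edge.

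\begin{lemma}\label{lem:simple}
For $i\in\{i_0,i_1\}$, we have $\P(\mathcal S\mid\F_i)-e^{-3/4}\mathbf1_{\mathcal D_i}\to0$ in probability.
\end{lemma}

\begin{proof}
We may assume that $\mathcal D_i$ holds and $i<T$. The remaining degrees satisfy $\sum k_v(k_v-1)\sim m$, so the remaining pairing is simple with probability $e^{-3/4}+o(1)$. It repeats an exposed edge with probability at most $H/(m-1)$, where $H=\sum k_vk_w$ over the exposed edges $vw$. So it suffices to show that $H=o(n^{3/5})$ in probability.

Let $i'$ be the first late step. At that time $O(\z+X_3)=O(n^{11/20})$ vertices have unexposed points and are not of type $(2,1)$. The edges at these vertices, and at the vertices that are dangerous at step $i$, contribute $\tO(n^{11/20})$ to $H$. Any other contributing edge joins two vertices that have type $(2,1)$ at both $i'$ and $i$. Such an edge was exposed before $i'$, and the four remaining points at its ends have not been touched since.

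There are $\tO(n^{7/10})$ candidates for such an edge. In a late step before $T$, the first exposure is followed by a second with probability $1-o(1)$. So the step touches one of four given points with probability at least $(8-o(1))/m\ge1.9/s$. Each candidate therefore survives to step $i<T$ with probability $O((n^{3/5}/n^{7/10})^{1.9})=O(n^{-0.19})$. The candidates contribute $\tO(n^{0.51})$ to $H$ in expectation.
\end{proof}

Taking expectations shows that $\P(\mathcal D_{i_0})$ and $\P(\mathcal D_{i_1})$ both equal $e^{3/4}\P(\mathcal S)+o(1)$. Since $\mathcal D_{i_1}\subseteq\mathcal D_{i_0}$, these events differ with probability $o(1)$. The variable $I_n$ is $\F_{i_1}$-measurable. So for bounded continuous $f$, Lemmas~\ref{lem:simple} and~\ref{lem:clt} give
\[
\E[f(I_n)\mathbf1_{\mathcal S}]=e^{-3/4}\,\E[f(I_n)\mathbf1_{\mathcal D_{i_0}}]+o(1)=\P(\mathcal S)\,\E f(I(\delta,K))+o(1).
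\]
Conditioning on $\mathcal S$ changes the bounds in \eqref{eq:Lp} and Lemma~\ref{lem:approx} only by constant factors. Let $\delta\to0$ and $K\to\infty$, and use \eqref{eq:scale}. For the random simple graph we conclude that
\begin{equation}\label{eq:final}
n^{-1/5}\La(U)\longrightarrow\tfrac14(2\nu)^{4/5}\mu^{-3/5}\,\Xi
\end{equation}
in distribution. By \eqref{eq:Lp}, all moments converge too. By \eqref{eq:munu}, the constant is $(3/2)^{1/5}$ for Rule Y and $C_{b,F}$ for Rule E.

\subsection{The number of components}\label{sec:components}

Let $b=2$, and let $N$ be the number of cycles of $U$. Each path of $U$, including an isolated vertex, has deficiency 2. So $\kappa(U)=\La(U)/2+N$. A step closes a cycle only if the selected partner lies at the other end of the path being extended. This has probability $\tO(1/m)$, so q.s.\ $N=\tO(1)$. Together with \eqref{eq:final}, this proves Theorems~\ref{thm:main} and~\ref{thm:general}.

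We check that Theorem~\ref{thm:main} holds for any choice of the final maximum matching in \cite{BBBF}. The choice does not affect $\La(U)$. The remaining random 2-regular graph q.s.\ has at most $\log^2n$ cycles, and hence at most $\exp(\log^3n)$ maximum matchings. If our algorithm picks dangerous vertices uniformly at this stage, then by symmetry it returns a uniformly random one of these matchings.

In the cubic case a step closes a cycle with probability $O(1/m)$. So $\E e^N=n^{O(1)}$, and $\P(N>\log^4n)\le n^{O(1)}\exp(-\log^4n)$. This bound remains smaller than every power of $n$ after multiplication by $\exp(\log^3n)$. Thus q.s.\ every maximum matching gives $N\le\log^4n$.

\subsection{Proof of Corollary~\ref{cor}}

For (i), take independent Poisson variables conditioned to be at least $b+1$, with mean $2m/n$. The degree sequence of $G^{\delta\ge b+1}_{n,m}$ has the law of these variables, conditioned on having sum $2m$ and on the resulting configuration being simple. By the local limit theorem and \cite{J}, this event has probability $\Omega(n^{-1/2})$. The variables $2^{d_v}$ have bounded moments of all orders. So q.s.\ $\sum2^{d_v}=O(n)$ and the degree proportions are within $o(1)$ of $\pi$. Here $F^{(b+1)}$ is an exponential function, so (D) holds. Theorem~\ref{thm:general} applies to every such sequence, and hence uniformly to all of them. As $\La(U)\le bn$, the exceptional sequences do not affect the moments.

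For (ii) we use two known facts about the graph that remains when the leaves first run out, with isolated vertices removed \cite{KS,AFP} (see also \cite{GKSS}). Given its vertex set and its number of edges, it is uniform among graphs with minimum degree at least 2. For $c>e$, its numbers of vertices and edges, divided by $n$, converge in probability to constants $0<\alpha<\alpha'$. Now apply (i) with $b=1$, conditionally on these numbers. This gives (ii) with $C(c)=\alpha^{1/5}C_{1,F}$.\qed

\section{The law of $\Xi$}\label{sec:Xi}

We prove Theorem~\ref{thm:Xi}. Let $V(u)$ now denote the integrand of \eqref{eq:Xi}. We have shown that $\E\,\Xi<\infty$. For each $u$, the law of the iterated logarithm gives $V(u)>0$ almost surely, so $\Xi>0$.

\subsection{Small values}

Let $V_K(u)$ be the supremum in \eqref{eq:Xi} restricted to $v\le K$. Then $V(u)\le V_K(u)+V(K)$ for $u\le K$. Applying such a splitting at $K$ and at $\delta<K$, we get
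\[
\Xi\le\Big[\int_K^\infty V\,du+KV(K)\Big]+\Big[\int_\delta^KV_K\,du+\delta V_K(\delta)\Big]+\int_0^\delta V_\delta\,du .
\]
The three terms depend on the increments of $W$ over disjoint intervals, so they are independent. Since $\int\E V\,du<\infty$, we have $\liminf_{K\to\infty}K\,\E V(K)=0$. We can therefore choose $K$ and $\delta$ so that the first and third terms have mean less than $x/3$. The second term is at most $K$ times the oscillation of $W$ on $[K^{-1/2},\delta^{-1/2}]$. So each term is less than $x/3$ with positive probability, and $\P(\Xi<x)>0$.

\subsection{The upper tail}

For $t>0$, take $v=t$ in \eqref{eq:Xi} for all $u\le t$. This bounds $\Xi$ below by a Gaussian variable with mean $-t^2/2$ and variance $t^{3/2}/3$. Choosing $t^2=6x/5$ gives $\log\P(\Xi>x)\ge-(1+o(1))\frac83(6x/5)^{5/4}$.

For the upper bound, let $\mathcal H_I$ be the set of absolutely continuous $w$ with $w(0)=0$ and $\frac12\int w'^2\le I$. For $w\in\mathcal H_I$ put $f(z)=-\frac d{dz}w(z^{-1/2})$, so that $\int f^2z^{3/2}dz\le I$. Then $\Xi_1(w)$ is the supremum of
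\[
\int_0^K\!\int_u^{v(u)}(f(z)-1)\,dz\,du=\int\psi\,(f-1)\,dz
\]
over all $K$ and all bounded measurable choices $v(u)\ge u$. Here $\psi(z)\in[0,z]$ is the measure of the set of $u$ with $u\le z\le v(u)$. Define $t$ by $\int\psi=t^2/2$. Since $z^{-1/2}$ is decreasing,
\[
\int\psi^2z^{-3/2}dz\le\int\psi z^{-1/2}dz\le\int_0^tz^{1/2}dz=\tfrac23t^{3/2}.
\]
By Cauchy--Schwarz,
\[
\Xi_1(w)\le\max_{t\ge0}\Big(\sqrt{2I/3}\;t^{3/4}-t^2/2\Big)=\tfrac56(3I/8)^{4/5}.
\]
Rescaling $w$ gives $\Xi_{1-\theta}(w)\le(1-\theta)^{-3/5}\cdot\frac56(3I/8)^{4/5}$ for $0<\theta<1$.

Borell's inequality \cite{Bor} implies that if $\P(W\in\mathcal A)\ge\frac12$, then $\P(W\notin\mathcal A+\mathcal H_I)\le e^{-I}$. Take $\mathcal A=\{\Xi_\theta\le M_\theta\}$, where $M_\theta$ is a median of $\Xi_\theta(W)$. Since $\Xi_1(w_1+w_2)\le\Xi_\theta(w_1)+\Xi_{1-\theta}(w_2)$, we obtain
\[
\P\Big(\Xi>M_\theta+(1-\theta)^{-3/5}\cdot\tfrac56(3I/8)^{4/5}\Big)\le e^{-I}.
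\]
Letting $I\to\infty$ and then $\theta\to0$ completes the proof.\qed

\end{document}
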